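\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\titleformat{\section}[hang]{\scshape\large\filcenter}{\S\thesection}{4pt}{}
\titleformat{\subsection}[hang]{\scshape}{\thesubsection.}{4pt}{}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\tdt}{\times\cdots\times}
\newcommand{\prank}{\operatorname{prank}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
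\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\begin{center}
{\Large\scshape A short proof of the inverse theorem\\[3pt] for Freiman multi-homomorphisms}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G_1,\dots,G_k$ and $H$ be finite-dimensional vector spaces over $\F$, and let $\phi$ be an $H$-valued map, defined on a subset of $G_1\tdt G_k$ of density $\delta$, that is a Freiman homomorphism in each variable. Gowers and Mili\'cevi\'c proved that $\phi$ agrees with a multiaffine map on a dense set. We give a short proof of this theorem for all $k$ and $p$. It yields the quasipolynomial dependence on $\delta$ recently obtained by Mili\'cevi\'c. Only two results are quoted: the theorem in one variable, and the polynomial bound for partition rank in terms of analytic rank. In the main step we correct an approximately additive family of multilinear forms directly, by pairing the halves of low-rank decompositions taken from two different configurations.
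\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and all vector spaces are finite-dimensional over $\F$. An \emph{additive quadruple} is a quadruple $(x_0,x_1,x_2,x_3)$ with $x_0-x_1+x_2-x_3=0$. A map \emph{respects} it if the four images also form an additive quadruple, and a \emph{Freiman homomorphism} is a map that respects every additive quadruple in its domain. One standard form of Freiman's theorem in vector spaces reads as follows.

\begin{theorem}[Balog--Szemer\'edi~\cite{BS}, Gowers~\cite{Gow}, Sanders~\cite{San}]\label{onevar}
Let $G$ and $H$ be vector spaces, let $X\subset G$ and let $r\ge2$. If $f\colon X\to H$ respects at least $2^{-r}|G|^3$ additive quadruples in $X$, then some affine map $G\to H$ agrees with $f$ at $2^{-r^{C}}|G|$ or more points of $X$, where $C$ depends only on $p$.\footnote{The Balog--Szemer\'edi--Gowers theorem and Sanders's Bogolyubov--Ruzsa lemma place $2^{-r^{O(1)}}|G|$ points of the graph of $f$ in a coset of a subspace $U\le G\times H$ with $|U|\le 2^{O(r)}|G|$. These points have distinct first coordinates, so $|U\cap(\{0\}\times H)|\le 2^{r^{O(1)}}$, and the coset is covered by that many graphs of affine maps.}
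\end{theorem}

This paper concerns the corresponding statement in several variables.

\begin{defin}
Let $A\subset G_1\tdt G_k$. A map $\phi\colon A\to H$ is a \emph{Freiman multi-homomorphism} if fixing any $k-1$ of its variables always gives a Freiman homomorphism in the remaining one. A map defined on all of $G_1\tdt G_k$ is \emph{multiaffine} if it is affine in each variable separately.
\end{defin}

We give a new proof of the following theorem.

\begin{theorem}[Inverse theorem for multi-homomorphisms]\label{main}
For every $k$ and $p$ there is a constant $C$ with the following property. Let $G_1,\dots,G_k,H$ be vector spaces, let $A\subset G_1\tdt G_k$ have density at least $\delta>0$, and let $\phi\colon A\to H$ be a Freiman multi-homomorphism. Then some multiaffine map $\Phi\colon G_1\tdt G_k\to H$ agrees with $\phi$ on a subset of $A$ of size at least
\[2^{-(\log_2(4/\delta))^{C}}\,|G_1|\cdots|G_k|.\]
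\end{theorem}

\noindent\textbf{Remark.} The theorem is due to Gowers and Mili\'cevi\'c~\cite{GM}, who obtained the density $1/\exp^{(D_k)}(O_{k,p}(\delta^{-1}))$, where $\exp^{(t)}$ is the $t$-fold exponential and $D_k$ depends only on $k$. Since $(\log_2(4/\delta))^C=O_C(\delta^{-1})$, Theorem~\ref{main} contains their statement with $D_k=1$. The quasipolynomial bound is due to Mili\'cevi\'c~\cite{MUk}. Only the proof is new.

\medskip
\noindent\textbf{Uniformity norms.} Much of the interest of Theorem~\ref{main} comes from its consequences. It is shown in~\cite[\S12]{GM} that it implies a quantitative inverse theorem for the $U^k(\F^n)$ norm when $p\ge k$, and a structure theorem for approximate polynomials in high characteristic. We do not repeat those deductions.

\medskip
\noindent\textbf{Comparison with other works.} The proof in~\cite{GM} approximates iterated convolutions, uses the approximation to obtain a multi-homomorphism on most of a variety, and then extends this map to the whole space. The proof in~\cite{MUk}, which builds on the case $k=2$ treated in~\cite{MU4}, is the simplest one for general $k$ that we know of. It starts by applying the inductive hypothesis to the slices of $\phi$, in the spirit of Green, Tao and Ziegler~\cite{GTZ}. This gives a family of multilinear maps that is often additive up to an error of low rank. The family is then analysed in four phases, using an abstract Balog--Szemer\'edi--Gowers theorem, a multilinear Bogolyubov argument, the algebraic regularity method, and a theory of extending and gluing multilinear maps on varieties.

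We keep the opening reduction of~\cite{MUk}, but replace all four phases by Lemma~\ref{decouple} and Proposition~\ref{step} below, and we use none of the tools just listed. The two results that we quote are Theorem~\ref{onevar} and the theorem of Janzer and Mili\'cevi\'c on partition rank (Theorem~\ref{rank}). Both were already inputs to~\cite{GM}. The device of removing maximal sets from a down-set one at a time is also taken from there.

The problem of linearizing a map that is additive up to low rank was studied by Kazhdan and Ziegler~\cite{KZ}. They treated it using the inverse theorem for uniformity norms, and pointed out that an independent solution could give a new proof of that theorem. For matrices, which correspond to $k=2$ and to the $U^4$ norm, Green and Peluse~\cite{GP} have recently obtained polynomial bounds, which our argument does not give. They too subtract a low-rank correction and work modulo a fixed space of low-rank matrices. A different short proof of the $U^4$ inverse theorem was given by Peluse~\cite{Pel}.

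Finally, the form of our correction was suggested by Pirashvili's vanishing lemma in functor homology~\cite{Pir}, whose usual proof lets the two factors of a tensor product depend on independent variables. No result from that subject is used.

\section{Overview of the proof}

The idea is already visible for matrices. This sketch is not needed for the formal argument.

Let $M$ be a matrix-valued map on $G$. Suppose that we have many $4\times4$ arrays $\bx$ of elements of $G$ in which every row and every column $\ell$ is an additive quadruple, and in which the alternating sum $e_\ell(\bx)$ of $M$ along $\ell$ has low rank. Factorize $e_\ell(\bx)=U_\ell(\bx)V_\ell(\bx)$ through a space of low dimension, with factors that depend only on the entries in $\ell$. If the signs follow a chessboard pattern, then summing over the array in two ways gives the case $\bx'=\bx$ of the identity
\begin{equation}\label{sketch}
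\sum_{\text{rows }\ell}U_\ell(\bx)V_\ell(\bx')=\sum_{\text{columns }\ell}U_\ell(\bx)V_\ell(\bx').
\end{equation}
In block form, \eqref{sketch} says that $U(\bx)V(\bx')=0$, where $U(\bx)$ has few columns. Whether this is true depends on $\bx$ only through $\ker U(\bx)$, for which there are few possibilities. So, after pigeonholing, \eqref{sketch} holds for \emph{all} pairs $\bx,\bx'$.

Now let a row $\bz$ vary, fix four more rows $\bb,\bc,\bb',\bc'$, and take
\[\bx=\begin{pmatrix}\bz\\ \bb\\ \bc\\ \bz-\bb+\bc\end{pmatrix},\qquad
\bx'=\begin{pmatrix}\bz\\ \bz+\bb'-\bc'\\ \bb'\\ \bc'\end{pmatrix}.\]
The top row contributes to~\eqref{sketch} the alternating sum of $M$ along $\bz$. Each other row contributes a product with a fixed factor, so its contribution lies in a fixed space of low-rank matrices. Each column contributes a low-rank matrix that depends on just one entry of $\bz$. Subtracting these last matrices from the corresponding values of $M$, we obtain an exact additive relation modulo the fixed space, and Theorem~\ref{onevar} can be applied.

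The general proof has three steps.
\begin{itemize}
\item[\textbf{Step 1.}] In Section~\ref{secdec} we carry out the pigeonhole argument for multilinear forms. A form can split in several ways as a product, and we deal with one type of product at a time.
\item[\textbf{Step 2.}] In Section~\ref{seccor} we use the two arrays above to remove one type of product from the error. Each removal uses up one dimension of the array, so we start with arrays of higher dimension. When no types remain, we apply Theorem~\ref{onevar}.
\item[\textbf{Step 3.}] In Section~\ref{secend} we deduce Theorem~\ref{main} by induction on $k$.
\end{itemize}

\section{Preliminaries}

\noindent\textbf{Notation.} The parameter $r$ is always at least $2$. A subset of a finite set is \emph{$r$-dense} if its density is at least $2^{-r}$. Implied constants depend only on $p$ and on the integers $k,d,m$, and in the proof of Theorem~\ref{main} both $d$ and $m$ are bounded in terms of $k$. We write $V_I=\prod_{i\in I}V_i$, $y_I=(y_i)_{i\in I}$ and $\chi(t)=e^{2\pi it/p}$. A \emph{down-set} is a family of sets that is closed under taking subsets.

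A multiaffine map $\alpha$ on $V_{[d]}$ is uniquely a sum $\sum_{J\subset[d]}\alpha_J(y_J)$ with $\alpha_J$ multilinear on $V_J$ (and $\alpha_\emptyset$ constant). We call $\alpha_{[d]}$ its \emph{top part}.

\subsection{Partition rank}

Fix vector spaces $V_1,\dots,V_d$, where $d\ge1$. A \emph{form of type $J$} is a multilinear map $V_J\to\F$, and $\cT$ denotes the space of forms of type $[d]$. A \emph{factor} is a form whose type is a non-empty proper subset of $[d]$. For a set $F$ of factors, let $\langle F\rangle$ be the subspace of $\cT$ consisting of all sums $\sum_{f\in F}fg_f$, where $g_f$ is any form whose type is the complement of that of $f$. The \emph{partition rank} $\prank T$, introduced by Naslund~\cite{Nas}, is the least size of a set $F$ of factors with $T\in\langle F\rangle$. When $d=1$ there are no factors, so only the zero form has finite partition rank, and the next theorem is trivial.

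\begin{theorem}[Janzer~\cite{Jan}, Mili\'cevi\'c~\cite{Mrank}]\label{rank}
If $T\in\cT$ and $\ex_y\chi(T(y))\ge2^{-r}$, then $\prank T\le r^{O(1)}$.
\end{theorem}

The following three facts are known (see~\cite{Lov,Mrank}), and we include their short proofs.

\begin{corollary}\label{affrank}
If $\alpha\colon V_{[d]}\to\F$ is multiaffine and $|\ex_y\chi(\alpha(y))|\ge2^{-r}$, then the top part of $\alpha$ has partition rank at most $r^{O(1)}$.
\end{corollary}

\begin{proof}
One application of the Cauchy--Schwarz inequality in each variable gives
\[2^{-2^dr}\le\ex_{y,y'}\chi\big(\alpha_{[d]}(y_1-y_1',\dots,y_d-y_d')\big)=\ex_y\chi(\alpha_{[d]}(y)).\]
Now apply Theorem~\ref{rank}.
\end{proof}

\begin{lemma}\label{dense}
If $n$ multiaffine maps $V_{[d]}\to\F$ have a common zero, then the set of their common zeros has density at least $p^{-dn}$.
\end{lemma}

\begin{proof}
Use induction on $d$, starting from the trivial case $d=0$. Let $a$ be a common zero. The set of $y\in V_{[d-1]}$ for which $(y,a_d)$ is a common zero has density at least $p^{-(d-1)n}$. For each such $y$, the set of $y_d$ for which $(y,y_d)$ is a common zero is a non-empty affine subspace of codimension at most $n$.
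\end{proof}

\begin{corollary}\label{vanish}
If $T\in\cT$ vanishes on the common zero set of at most $r$ factors, then $\prank T\le r^{O(1)}$.
\end{corollary}

\begin{proof}
Let the factors be $f_1,\dots,f_n$ and let $W$ be their common zero set, which contains $0$. By Lemma~\ref{dense},
\[p^{-dr}\le\ex_y 1_W(y)\chi(T(y))=\ex_{\lambda\in\F^n}\ \ex_y\chi\Big(T(y)+\sum_i\lambda_if_i(y)\Big).\]
Choose $\lambda$ for which the inner average has modulus at least $p^{-dr}$. The top part of $T+\sum_i\lambda_if_i$ is $T$, so Corollary~\ref{affrank} applies.
\end{proof}

We need a version of partition rank in which the types are restricted, but some fixed factors may be used free of charge.

\begin{defin}
Let $\cD$ be a down-set of proper subsets of $[d]$, and let $K$ be a set of factors of arbitrary types. For $T\in\cT$, let $\rk_\cD(T\mid K)$ be the least size of a set $F$ of factors with types in $\cD$ such that $T\in\langle K\cup F\rangle$. It is infinite if there is no such set.
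\end{defin}

We shall use without comment the inequalities
\[\rk_\cD(T\pm T'\mid K\cup K')\le\rk_\cD(T\mid K)+\rk_\cD(T'\mid K').\]
If $\cD$ contains all proper subsets of $[d]$, then $\rk_\cD(T\mid\emptyset)=\prank T$. If $\cD=\{\emptyset\}$, then $\rk_\cD(T\mid K)$ is finite exactly when $T\in\langle K\rangle$.

\subsection{Grids}

Let $Q=\{0,1,2,3\}$, and for $\omega\in Q^m$ put $\varepsilon_\omega=(-1)^{\omega_1+\dots+\omega_m}$. A \emph{line} in $Q^m$ is a set of four points that agree in all coordinates but one. An \emph{$m$-grid} in a vector space $G$ is an array $\bx=(x_\omega)_{\omega\in Q^m}$ of elements of $G$ such that $\sum_{\omega\in\ell}\varepsilon_\omega x_\omega=0$ for every line $\ell$.

The $m$-grids form a vector space. A $0$-grid is an element of $G$, and a $1$-grid is an additive quadruple. In general, slicing along the last coordinate identifies an $(m+1)$-grid with an additive quadruple $(\bx^0,\bx^1,\bx^2,\bx^3)$ of $m$-grids, which we call its \emph{layers}. Any three layers can be chosen freely, and they determine the fourth.

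\begin{lemma}\label{count}
If $S\subset G$ has density $\eta$, then the proportion of $m$-grids with all entries in $S$ is at least $\eta^{4^m}$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, a subset of density $\theta$ in any vector space contains a proportion at least $\theta^4$ of all additive quadruples. Apply this to the set of $m$-grids with entries in $S$, and use induction on $m$.
\end{proof}

\section{A decoupling lemma for multilinear forms}\label{secdec}

In this section and the next, $\cD$ is a down-set of proper subsets of $[d]$, the set $I$ is a non-empty maximal member of $\cD$, and $\cD'=\cD\setminus\{I\}$. Thus $\cD'$ is a down-set that contains every proper subset of $I$. Write $I^c=[d]\setminus I$. Given multilinear maps $u\colon V_I\to\F^n$ and $v\colon V_{I^c}\to\F^n$, we write $u\cdot v$ for the form $y\mapsto\sum_iu_i(y_I)v_i(y_{I^c})$ in $\cT$.

The next lemma says that, given a family of products $u\cdot v$ of low rank, we can pass to a large subfamily in which any $u$ may be paired with any $v$.

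\begin{lemma}[Decoupling]\label{decouple}
Let $n\le r$, and let $K$ be a set of at most $r$ factors, none of type $I$. For each $x$ in a non-empty finite set $\cX$, let $u_x\colon V_I\to\F^n$ and $v_x\colon V_{I^c}\to\F^n$ be multilinear maps with
\[\rk_{\cD'}(u_x\cdot v_x\mid K)\le r.\]
Then there are an $r^{O(1)}$-dense subset $\cX'$ of $\cX$ and a set $K'$ of at most $r^2$ factors such that
\[\rk_{\cD'}(u_x\cdot v_{x'}\mid K')\le r^{O(1)}\qquad\text{for all }x,x'\in\cX'.\]
\end{lemma}

\begin{proof}
For each $x$, choose a set $F_x$ of at most $r$ factors with types in $\cD'$ such that $u_x\cdot v_x\in\langle K\cup F_x\rangle$. Let $W_x\subset V_I$ be the common zero set of those members of $K\cup F_x$ whose types are subsets of $I$. All these types are proper subsets of $I$, and $0\in W_x$.

\medskip
\noindent\textbf{Choosing $\cX'$.} For each $x$, choose $t_1,\dots,t_n\in u_x(W_x)$, with repetitions allowed, that span the same subspace of $\F^n$ as $u_x(W_x)$. Some choice $(t_1,\dots,t_n)$ is made for a proportion at least $p^{-r^2}$ of the $x$. Fix it. For each of these $x$ and each $j$, the set $\{a\in W_x:u_x(a)=t_j\}$ is non-empty and is defined by at most $3r$ multiaffine equations. By Lemma~\ref{dense}, its density in $V_I$ is at least $p^{-3dr}$. Averaging over $a_1,\dots,a_n\in V_I$, we find fixed points $a_j$ and a set $\cX'$ of density at least $p^{-(3d+1)r^2}$ in $\cX$ such that
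\begin{equation}\label{common}
a_j\in W_x,\qquad u_x(a_j)=t_j,\qquad u_x(W_x)\subset\operatorname{span}(t_1,\dots,t_n)
\end{equation}
for all $x\in\cX'$ and $j\in[n]$.

If $f$ is a factor of type $J\not\subset I$, let $f^{(j)}$ be the factor of type $J\setminus I$ obtained by substituting $y_I=a_j$. Let $K'$ consist of all $f^{(j)}$ with $j\in[n]$ and $f\in K$ of type not contained in $I$. Then $|K'|\le r^2$. Now fix $x,x'\in\cX'$.

\medskip
\noindent\textbf{Decomposing $u_x$.} Choose linear forms $\lambda_1,\dots,\lambda_n$ on $\F^n$ such that $t=\sum_j\lambda_j(t)t_j$ for every $t\in\operatorname{span}(t_1,\dots,t_n)$. Put $w_j=\lambda_j\circ u_x$, which is a form of type $I$, and $u^*=u_x-\sum_jw_jt_j$. Then
\begin{equation}\label{split}
u_x\cdot v_{x'}=u^*\cdot v_{x'}+\sum_{j=1}^nw_j\,(t_j\cdot v_{x'}).
\end{equation}
By~\eqref{common}, $u^*$ vanishes on $W_x$. Corollary~\ref{vanish}, applied on $V_I$, shows that each coordinate of $u^*$ is a sum of at most $r^{O(1)}$ multiples of factors whose types are proper subsets of $I$. (If $|I|=1$, this says that $u^*=0$.) These types lie in $\cD'$, so $\rk_{\cD'}(u^*\cdot v_{x'}\mid\emptyset)\le r^{O(1)}$.

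\medskip
\noindent\textbf{Using the relation for $x'$.} Substitute $y_I=a_j$ in an identity
\[u_{x'}\cdot v_{x'}=\sum_{f\in K\cup F_{x'}}fg_f,\]
and then multiply both sides by $w_j(y_I)$. By~\eqref{common}, the left-hand side becomes $w_j\,(t_j\cdot v_{x'})$. On the right-hand side, consider a factor $f$ of type $J$. If $J\subset I$, then its term vanishes, because $a_j\in W_{x'}$. Otherwise its term becomes $f^{(j)}$ times a form of type $I\cup(I^c\setminus J)$, which is the complement of $J\setminus I$. If $f\in K$, then $f^{(j)}\in K'$. If $f\in F_{x'}$, then $J\setminus I\in\cD'$, since $\cD'$ is a down-set. Hence
\[\rk_{\cD'}\big(w_j\,(t_j\cdot v_{x'})\mid K'\big)\le r\]
for every $j$, and the lemma follows from~\eqref{split}.
\end{proof}

\section{Correcting an approximately additive family of forms}\label{seccor}

The goal of this section is the following theorem.

\begin{theorem}\label{stability}
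Let $m=2^d-1$, let $X$ be a subset of a vector space $G$, and let $M\colon X\to\cT$. Suppose that there is an $r$-dense set of $m$-grids $\bx$, all with entries in $X$, such that
\[\prank\Big(\sum_{\omega\in\ell}\varepsilon_\omega M(x_\omega)\Big)\le r\qquad\text{for every line }\ell\subset Q^m.\]
Then there are an affine map $L\colon G\to\cT$ and a set $X'\subset X$, which is $r^{O(1)}$-dense in $G$, such that $\prank(M(x)-L(x))\le r^{O(1)}$ for every $x\in X'$.
\end{theorem}

Our corrections will depend on the position in the grid, so we allow a different map at each position.

\begin{defin}
An \emph{$(m,\cD,r)$-system} consists of maps $M_\omega\colon G\to\cT$ for $\omega\in Q^m$, a set $K$ of at most $r$ factors, and an $r$-dense set $\cX$ of $m$-grids, with the following property. For every $\bx\in\cX$ and every line $\ell\subset Q^m$, the \emph{error}
\[e_\ell(\bx)=\sum_{\omega\in\ell}\varepsilon_\omega M_\omega(x_\omega)\]
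satisfies $\rk_\cD(e_\ell(\bx)\mid K)\le r$.
\end{defin}

\begin{proposition}[Removing one type]\label{step}
Let $m\ge1$ and let $((M_\omega),K,\cX)$ be an $(m+1,\cD,r)$-system. Then there is an $(m,\cD',r^{O(1)})$-system $((M'_\omega),K',\cZ)$ such that
\begin{itemize}
\item[\textbf{(i)}] every grid in $\cZ$ is layer $0$ of a grid in $\cX$, and
\item[\textbf{(ii)}] $\prank\big(M'_\omega(g)-M_{(\omega,0)}(g)\big)\le2r$ for all $\omega\in Q^m$ and $g\in G$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K_0$ be the set of members of $K$ that are not of type $I$, and let $n=\lfloor2r\rfloor$. For $\bx\in\cX$ and a line $\ell\subset Q^{m+1}$, take the decomposition of $e_\ell(\bx)$ given by the hypothesis, and collect the terms whose factor has type $I$. There are at most $n$ of them. Padding with zeros, we get multilinear maps $u_\ell(\bx)\colon V_I\to\F^n$ and $v_\ell(\bx)\colon V_{I^c}\to\F^n$ such that
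\begin{equation}\label{approx}
\rk_{\cD'}\big(e_\ell(\bx)-u_\ell(\bx)\cdot v_\ell(\bx)\mid K_0\big)\le r.
\end{equation}
Since $e_\ell(\bx)$ depends only on the entries of $\bx$ on $\ell$, we may choose $u_\ell(\bx)$ and $v_\ell(\bx)$ to depend only on those entries too.

\medskip
\noindent\textbf{Decoupling the identity between rows and columns.} From now on, $\ell$ denotes a line in $Q^m$. The square $\ell\times Q$ in $Q^{m+1}$ has four rows $\ell_i=\ell\times\{i\}$, for $i\in Q$, and four columns $\omega^*=\{\omega\}\times Q$, for $\omega\in\ell$. Summing over its sixteen points in two ways gives
\begin{equation}\label{rowscols}
\sum_{i\in Q}e_{\ell_i}(\bx)=\sum_{\omega\in\ell}e_{\omega^*}(\bx).
\end{equation}
For $\bx,\bx'\in\cX$, define
\[B_\ell(\bx,\bx')=\sum_{i\in Q}u_{\ell_i}(\bx)\cdot v_{\ell_i}(\bx')-\sum_{\omega\in\ell}u_{\omega^*}(\bx)\cdot v_{\omega^*}(\bx').\]
By~\eqref{approx} and~\eqref{rowscols}, $\rk_{\cD'}(B_\ell(\bx,\bx)\mid K_0)\le8r$. Moreover, by concatenating the eight pairs of maps we can write $B_\ell(\bx,\bx')=u_\bx\cdot v_{\bx'}$, where $u_\bx$ and $v_{\bx'}$ take values in $\F^{8n}$. So Lemma~\ref{decouple} applies, with $16r$ in place of $r$. Apply it for each of the $O(1)$ lines $\ell\subset Q^m$ in turn, passing to a smaller set of grids each time. We obtain an $r^{O(1)}$-dense set of $(m+1)$-grids $\cX'\subset\cX$ and a set $K_1$ of at most $r^{O(1)}$ factors such that
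\begin{equation}\label{mixed}
\rk_{\cD'}\big(B_\ell(\bx,\bx')\mid K_1\big)\le r^{O(1)}\qquad\text{for all $\bx,\bx'\in\cX'$ and all $\ell$.}
\end{equation}

\noindent\textbf{Choosing two grids with a common layer.} Given $m$-grids $\bz,\bb,\bc,\bb',\bc'$, consider the two $(m+1)$-grids with layers
\begin{equation}\label{pair}
\bx=(\bz,\ \bb,\ \bc,\ \bz-\bb+\bc),\qquad\bx'=(\bz,\ \bz+\bb'-\bc',\ \bb',\ \bc').
\end{equation}
Choose the five $m$-grids uniformly and independently at random. Conditionally on $\bz$, the grids $\bx$ and $\bx'$ are independent and uniform among those whose layer $0$ is $\bz$. By the Cauchy--Schwarz inequality, the probability that both lie in $\cX'$ is at least the square of the density of $\cX'$. We may therefore fix $\bb,\bc,\bb',\bc'$ so that the set $\cZ$ of those $\bz$ for which $\bx,\bx'\in\cX'$ is $r^{O(1)}$-dense. This gives \textbf{(i)}. For the rest of the proof, $\bz$ ranges over $\cZ$, and $\bx,\bx'$ are the functions of $\bz$ given by~\eqref{pair}.

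\medskip
\noindent\textbf{Reading off the correction.} We examine the terms of $B_\ell(\bx,\bx')$.
\begin{itemize}
\item The grids $\bx$ and $\bx'$ agree on $\ell_0$, so $v_{\ell_0}(\bx')=v_{\ell_0}(\bx)$.
\item The maps $u_{\ell_1}(\bx)$, $u_{\ell_2}(\bx)$ and $v_{\ell_3}(\bx')$ are determined by $\bb$, $\bc$ and $\bc'$, so they do not depend on $\bz$. Let $K_2$ be the set of their coordinates, for all $\ell$. It is a set of $O(r)$ factors, and the terms for $\ell_1,\ell_2,\ell_3$ lie in $\langle K_2\rangle$.
\item The entries of both $\bx$ and $\bx'$ on the column $\omega^*$ are determined by the single entry $z_\omega$. We can thus define $N_\omega\colon G\to\cT$ by
\[N_\omega(z_\omega)=\varepsilon_\omega\,u_{\omega^*}(\bx)\cdot v_{\omega^*}(\bx'),\]
setting $N_\omega(g)=0$ if $g$ is not equal to $z_\omega$ for any $\bz\in\cZ$. Every value of $N_\omega$ has partition rank at most $2r$.
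\end{itemize}
Put $M'_\omega=M_{(\omega,0)}-N_\omega$ and $K'=K_0\cup K_1\cup K_2$. Then \textbf{(ii)} holds. Since $\varepsilon_{(\omega,0)}=\varepsilon_\omega$, we have
\[\sum_{\omega\in\ell}\varepsilon_\omega M'_\omega(z_\omega)=\Big(e_{\ell_0}(\bx)-u_{\ell_0}(\bx)\cdot v_{\ell_0}(\bx)\Big)+B_\ell(\bx,\bx')-\sum_{i=1}^3u_{\ell_i}(\bx)\cdot v_{\ell_i}(\bx').\]
The first two terms on the right are controlled by~\eqref{approx} and~\eqref{mixed}, and the last sum lies in $\langle K_2\rangle$. Hence the left-hand side has $\rk_{\cD'}(\,\cdot\mid K')$ at most $r^{O(1)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Extend $M$ by zero to $G$, and take $M_\omega=M$ for every $\omega$ and $K=\emptyset$. With the given grids, this is a $(2^d-1,\cD,r)$-system, where $\cD$ consists of all proper subsets of $[d]$. Use Proposition~\ref{step} to remove the $2^d-2$ non-empty members of $\cD$, in non-increasing order of size. We arrive at a $(1,\{\emptyset\},r^{O(1)})$-system. Taking \textbf{(i)} and \textbf{(ii)} into account, we have a number $s=r^{O(1)}$, a set $K$ of at most $s$ factors, and maps $M_0,\dots,M_3\colon G\to\cT$ such that $\prank(M_0(g)-M(g))\le s$ for all $g$, and
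\[M_0(x_0)-M_1(x_1)+M_2(x_2)-M_3(x_3)\in\langle K\rangle\]
for at least $2^{-s}|G|^3$ additive quadruples with $x_0\in X$.

Let $\Gamma_i\subset G\times(\cT/\langle K\rangle)$ be the graph of $M_i$ modulo $\langle K\rangle$, taken over $X$ when $i=0$ and over $G$ otherwise. Let $E_i\le|G|^3$ be the number of additive quadruples in $\Gamma_i$. By H\"older's inequality for the Fourier transforms, the number of additive quadruples in $\Gamma_0\times\Gamma_1\times\Gamma_2\times\Gamma_3$ is at most $(E_0E_1E_2E_3)^{1/4}$. It follows that $E_0\ge2^{-4s}|G|^3$.

By Theorem~\ref{onevar}, the reduction of $M_0$ modulo $\langle K\rangle$ agrees with an affine map $G\to\cT/\langle K\rangle$ on a set $X'\subset X$ that is $r^{O(1)}$-dense in $G$. Lift this map to an affine map $L\colon G\to\cT$. For $x\in X'$ we have $M_0(x)-L(x)\in\langle K\rangle$, and therefore $\prank(M(x)-L(x))\le2s$.
\end{proof}

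\section{Putting the steps together}\label{secend}

Let $k\ge2$, and write $Y=G_{[k-1]}$ and $G=G_k$. For $A\subset Y\times G$ and $x\in G$, let $A_x=\{y\in Y:(y,x)\in A\}$. Fix a dot product on $H$. Given a down-set $\cE$ of subsets of $[k-1]$, say that $\psi\colon A\to H$ is an \emph{$\cE$-map} if
\begin{itemize}
\item[\textbf{(a)}] $x\mapsto\psi(y,x)$ is a Freiman homomorphism for each $y\in Y$, and
\item[\textbf{(b)}] for each $x\in G$, the map $y\mapsto\psi(y,x)$ agrees on $A_x$ with a map of the form $P_x(y)=\sum_{J\in\cE}P_{x,J}(y_J)$, where each $P_{x,J}\colon G_J\to H$ is multilinear.
\end{itemize}
If $\cE$ is the empty family, then an $\cE$-map is identically zero. Theorem~\ref{stability} allows us to shrink $\cE$.

\begin{proposition}\label{lower}
Let $A\subset Y\times G$ be $r$-dense, let $\psi\colon A\to H$ be an $\cE$-map, and let $I$ be a maximal member of $\cE$ (possibly $I=\emptyset$). Then there are a multiaffine map $\Psi\colon G_{[k]}\to H$ and a set $A'\subset A$, which is $r^{O(1)}$-dense in $Y\times G$, such that the restriction of $\psi-\Psi$ to $A'$ is an $(\cE\setminus\{I\})$-map.
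\end{proposition}

\begin{proof}
Discard the slices $A_x$ of density less than $2^{-r-1}$, and replace $r$ by $r+1$. Then $A$ is still $r$-dense, and so is every non-empty slice. Let $X=\{x:A_x\ne\emptyset\}$. For $x\in X$, define a multilinear form $M(x)$ on $G_I\times H$ by
\[M(x)(y_I,h)=P_{x,I}(y_I)\cdot h.\]
It has $d=|I|+1$ variables. Put $m=2^d-1$.

\medskip
\noindent\textbf{Checking the hypothesis of Theorem~\ref{stability}.} For an $m$-grid $\bx$ in $G$, let $S(\bx)=\bigcap_\omega A_{x_\omega}$. Apply Lemma~\ref{count} to $\{x:(y,x)\in A\}$ for each $y$, and average over $y$. By convexity, the average density of $S(\bx)$ is at least $2^{-4^mr}$. Hence $S(\bx)$ is $O(r)$-dense for an $O(r)$-dense set of grids $\bx$. All entries of such a grid lie in $X$.

Fix such a grid and a line $\ell$. By \textbf{(a)} and \textbf{(b)}, the map $\sum_{\omega\in\ell}\varepsilon_\omega P_{x_\omega}$ vanishes on $S(\bx)$. By averaging, we can fix the coordinates outside $I$ so that the resulting multiaffine map $R\colon G_I\to H$ vanishes on an $O(r)$-dense set. That is,
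\[\ex_{y_I\in G_I,\ h\in H}\chi\big(R(y_I)\cdot h\big)\ge2^{-O(r)}.\]
No member of $\cE$ strictly contains $I$, so the top part of $R(y_I)\cdot h$ is $\sum_{\omega\in\ell}\varepsilon_\omega M(x_\omega)$. By Corollary~\ref{affrank}, this form has partition rank at most $r^{O(1)}$.

\medskip
\noindent\textbf{Removing $I$.} Theorem~\ref{stability} now provides an affine map $L$, a number $s=r^{O(1)}$, and a set $X'\subset X$ that is $s$-dense in $G$, such that $\prank(M(x)-L(x))\le s$ for $x\in X'$. Define $\Psi$ by $\Psi(y,x)\cdot h=L(x)(y_I,h)$ for all $h\in H$. It is multiaffine, so $\psi-\Psi$ satisfies \textbf{(a)}.

Let $x\in X'$, and write $M(x)-L(x)$ as a sum of at most $s$ products of two forms. In each product, exactly one of the two forms involves $h$. Therefore
\[P_{x,I}(y_I)-\Psi(y,x)=\sum_{i\le s}\beta_i(y_{J_i})\,\gamma_i(y_{I\setminus J_i}),\]
where $\emptyset\ne J_i\subset I$, and $\beta_i\colon G_{J_i}\to\F$ and $\gamma_i\colon G_{I\setminus J_i}\to H$ are multilinear. (All of these may depend on $x$, and the sum is empty if $I=\emptyset$.) Choose $A'_x\subset A_x$ with $|A'_x|\ge p^{-s}|A_x|$ on which each $\beta_i$ takes a constant value $c_i$. For $y\in A'_x$ we have
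\[\psi(y,x)-\Psi(y,x)=\sum_{J\in\cE\setminus\{I\}}P_{x,J}(y_J)+\sum_{i\le s}c_i\,\gamma_i(y_{I\setminus J_i}).\]
Each $I\setminus J_i$ belongs to $\cE\setminus\{I\}$. So the set $A'=\bigcup_{x\in X'}A'_x\times\{x\}$, whose density is at least $2^{-r-s}p^{-s}$, has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $r=\log_2(4/\delta)$. We show by induction on $k$ that $\phi$ agrees with a multiaffine map on an $r^{O(1)}$-dense set. If $k=1$, then $A$ contains at least $\delta^4|G_1|^3$ additive quadruples by Lemma~\ref{count}, and Theorem~\ref{onevar} applies.

Let $k\ge2$. For a proportion at least $\delta/2$ of the $x\in G$, the slice $A_x$ has density at least $\delta/2$. For each such $x$, the inductive hypothesis shows that $\phi(\cdot,x)$ agrees with a multiaffine map on a subset of $A_x$ that is $r^{O(1)}$-dense in $Y$. Hence the restriction of $\phi$ to some $r^{O(1)}$-dense set is an $\cE$-map, where $\cE$ consists of all subsets of $[k-1]$.

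Now apply Proposition~\ref{lower} $2^{k-1}$ times, removing the members of $\cE$ in non-increasing order of size, and let $\Phi$ be the sum of the multiaffine maps that it produces. At the end the family is empty, so $\phi-\Phi$ vanishes on an $r^{O(1)}$-dense set.
\end{proof}

\end{document}
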